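\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Mor}{Mor}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\p}{\partial}

\begin{document}

\title[A Morse index theorem on singular families of domains]{A Morse index theorem for elliptic operators on singular families of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

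\begin{abstract}
Cox, Jones and Marzuola proved that when a Lipschitz domain is deformed by diffeomorphisms, the Morse index of an elliptic operator changes by the Maslov index of a path of Lagrangian subspaces. We prove an index theorem for Neumann and Robin problems on subanalytic families of domains, which may form cusps, change topology and partly collapse. The formula acquires a local correction at finitely many times. For the sublevel sets of a Morse function the correction counts the local minima at which the potential is negative. For an isolated analytic critical point in the plane it is governed by a single invariant $\kappa\in[0,\infty]$. This invariant is not topological: it takes every positive value at critical points where the sublevel sets do not change topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a selfadjoint elliptic operator of second order on a bounded domain $\Omega\subset\bbR^n$. One way to count its negative eigenvalues is to sweep out $\Omega$ by subdomains $\Omega_t$ and record the conjugate times, at which the problem on $\Omega_t$ has a kernel. When $L$ is the linearization of a reaction--diffusion equation about a steady state, the natural subdomains are the sublevel sets of that state. These become singular at every critical value.

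For the Dirichlet problem on a smooth, increasing family, the count is given by Smale's theorem \cite{S65}. Deng and Jones \cite{DJ11} treated other boundary conditions on star-shaped domains by means of the Maslov index; see also \cite{CJLS}. Cox, Jones and Marzuola \cite[Theorem 1]{CJM} then proved that
\begin{equation}\label{old}
\Mas(\mu;\nu)=\Mor(L|_{\Omega_a})-\Mor(L|_{\Omega_b})
\end{equation}
whenever the $\Omega_t$ are the images of one Lipschitz domain under a continuous family of Lipschitz diffeomorphisms. Here $\mu$ is the path of Cauchy data spaces and $\nu$ represents the boundary condition. Sublevel sets are a stated motivation of \cite{CJM}, but \eqref{old} applies to them only between critical values.

Latushkin and Sukhtaiev \cite{LS18} and Boo{\ss}-Bavnbek and Zhu \cite{BZ18} allow more general operators and boundary conditions, still on a fixed underlying domain. Huang \cite{H25} allows changes of topology, for the Dirichlet problem on increasing families whose boundaries are Lipschitz outside finitely many conical points. The Neumann problem presents a further obstacle. An eigenfunction with bounded eigenvalue can concentrate on a set of vanishing volume, as in the example of Courant and Hilbert \cite{CH} or in a dumbbell \cite{J89,A95}. The Morse index then jumps although no eigenvalue crosses zero.

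In this paper we extend \eqref{old} across the singular times of any subanalytic family of open sets that has no jumps in codimension zero or one. We assume neither monotonicity nor a Lipschitz boundary. Our main result says that eigenfunctions concentrate at only finitely many times, and that each such time adds to \eqref{old} the index of a local problem at the concentration set. We compute this correction for Morse functions and quasihomogeneous singularities in all dimensions, and for every isolated analytic critical point in the plane. The Morse case suggests that only local minima should contribute. The polynomial $y^4+x^{18}y^2+x^{45}$ shows that this is false.

One point is left open. In the general theorem the singular times are approached along a subsequence. We show that this is unnecessary in the cases just listed, but we have not shown it for arbitrary singularities.

The homotopy argument in Section \ref{sec:path} is that of \cite{DJ11,CJM}, and the use of interior compactness to control Cauchy data is in the spirit of \cite{AEKS}. The detection of extra Neumann eigenvalues by a local mixed problem goes back to \cite{J89,A95,AC04}. Poincar\'e's inequality on a single subanalytic domain is due to Valette and Valette \cite{VV}; we prove the version for families that we need by a different method.

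\subsection*{Outline of the paper}
Section \ref{sec:def} contains the definitions and results. In Section \ref{sec:path} we construct a path of Lagrangian subspaces without identifying the boundaries $\pO_t$ with one another. The main theorem is proved in Section \ref{sec:proof}, and the corrections are computed in Section \ref{sec:local}. Appendix \ref{app:Maslov} lists the properties of the Maslov index that we use, and Appendix \ref{app:Poincare} proves the Poincar\'e inequality needed in Section \ref{sec:proof}.

\section{Definitions and statement of results}\label{sec:def}

\subsection{The Morse index}
Let $n\ge2$, let $G\subset\bbR^n$ be bounded and open, and let $\{\Omega_t\}_{a\le t\le b}$ be open sets contained in a fixed compact subset of $G$. They may be empty or disconnected. We consider the form
\[
D(u,v)=\int\left[A\nabla u\cdot\nabla v+Y\cdot\nabla(uv)+quv\right],
\]
where $A$, $Y$ and $q$ are real and continuous on $\overline G$, and the matrix $A$ is symmetric and positive definite. With $\beta=A^{-1}Y$ and $V=q-A^{-1}Y\cdot Y$ we have
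\begin{equation}\label{square}
D(u,u)=\int\left[A(\nabla u+\beta u)\cdot(\nabla u+\beta u)+Vu^2\right].
\end{equation}
The corresponding differential expression is $L=-\dv A\nabla+q-\dv Y$. We assume throughout that
\begin{itemize}
\item[(U)] no nonzero $H^1$ function with compact support in $G$ is a weak solution of $Lu=\lambda u$ in $G$ for any $\lambda$.
\end{itemize}
This holds by unique continuation if $A$ and $Y$ are Lipschitz. Unique continuation is likewise used in \cite[Lemma 3.3]{CJM}.

Given a closed subspace $H^1_0(\Omega_t)\subset\cX_t\subset H^1(\Omega_t)$, let $L_t$ be the selfadjoint operator in $L^2(\Omega_t)$ defined by $D$ on $\cX_t$. We write $\Mor(L_t-\lambda)$ for the number of its eigenvalues below $\lambda$. The choice $\cX_t=H^1(\Omega_t)$ gives the Robin condition $A\nabla u\cdot N+(Y\cdot N)u=0$. The main example is $A=I$ and $Y=0$, when $L_t$ is the Neumann realization of $-\Delta+V$.

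\subsection{Families of domains}
Fix $\Lambda>-\min V$. Let $E=L^2(G,\bbR^{1+n})$, with the norm
\[
\|(u,p)\|_E^2=\int_G\left[A(p+\beta u)\cdot(p+\beta u)+(V+\Lambda)u^2\right].
\]
We regard $H^1(\Omega_t)$ as a closed subspace of $E$ by extending $(u,\nabla u)$ by zero. The family $(\Omega_t,\cX_t)$ is \emph{continuous at $c$} if, whenever $t_k\to c$,
\begin{itemize}
\item[(C1)] the orthogonal projections onto $H^1_0(\Omega_{t_k})$, $\cX_{t_k}$ and $H^1(\Omega_{t_k})$ converge strongly to those for $t=c$;
\item[(C2)] every bounded sequence $u_k\in H^1(\Omega_{t_k})$ is precompact in $L^2(G)$.
\end{itemize}
Condition (C1) is Mosco convergence: each element of the limit space is a strong limit of elements of the approximating spaces, and all weak subsequential limits of such elements lie in the limit space.

The families $\Omega_t=\varphi_t(\Omega)$, $\cX_t=\cX\circ\varphi_t^{-1}$ of \cite{CJM} are continuous. Indeed, the change of variables maps $L^2(\Omega,\bbR^{1+n})\to E$ are uniformly bounded below, and they and their adjoints are strongly continuous in $t$. This gives (C1), and (C2) follows from Rellich's theorem on $\Omega$.

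Our main theorem has geometric hypotheses instead. Let $\Omega_{c+}$ be the set of points having a neighborhood that lies in $\Omega_t$ for all $t>c$ close to $c$, and define $\Omega_{c-}$ similarly. We call $\{\Omega_t\}$ \emph{tame} if
\begin{itemize}
\item[(T1)] each point of $\bbR^n$ has a $C^1$ chart $\psi\colon U\to\bbR^n$ for which $\{(\psi(x),t):t\in[a,b],\ x\in U\cap\Omega_t\}$ is a bounded subanalytic subset of $\bbR^{n+1}$;
\item[(T2)] for each $c$, the sets $\Omega_{c\pm}$ differ from $\Omega_c$ by sets of zero $(n-1)$-dimensional Hausdorff measure.
\end{itemize}
At the endpoints only one side is considered. Condition (T2) forbids an open set or a slit to appear instantaneously.

The main examples are the sublevel sets
\begin{equation}\label{sub}
\Omega_t=\{x\in\Omega:f(x)<t\}.
\end{equation}
We call \eqref{sub} an \emph{analytic sublevel family} if $\Omega$ is bounded, open and subanalytic, and $f$ is analytic and nonconstant on a connected neighborhood of $\overline\Omega$. Here $\Omega_{c-}=\Omega_c$, and $\Omega_{c+}\setminus\Omega_c$ is the set of local maxima at level $c$. Such a family is therefore tame unless $f$ has a hypersurface of local maxima in $\Omega$.

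\subsection{A symplectic Hilbert space}
Let $T_t=H^1(\Omega_t)\ominus H^1_0(\Omega_t)$, and let $\Pi_t$ be the orthogonal projection of $E$ onto $T_t$. The space of weak solutions is
\[
K_{\lambda,t}=\left\{u\in H^1(\Omega_t):D(u,v)=\lambda\langle u,v\rangle_{L^2}\text{ for all }v\in H^1_0(\Omega_t)\right\}.
\]
For $u\in K_{\lambda,t}$ we set $\tr_tu=(\Pi_tu,g)$, where $g\in T_t$ is determined by
\[
\langle g,v\rangle_E=D(u,v)-\lambda\langle u,v\rangle_{L^2}\quad\text{for all }v\in H^1(\Omega_t).
\]
On a Lipschitz domain $T_t\cong H^{1/2}(\pO_t)$, and $\tr_tu$ is the usual pair of Cauchy data, with $H^{-1/2}$ identified with $H^{1/2}$ by the Riesz map.

We now place these data in a fixed space. Let $\Pi_t'$ and $\Pi_t''$ be the projections onto $\cX_t\ominus H^1_0(\Omega_t)$ and $H^1(\Omega_t)\ominus\cX_t$. The map $\iota_t=(\Pi'_t,\Pi''_t)\colon E\to E^2$ is isometric on $T_t$ and zero on $T_t^\perp$. Define
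\[
\cH=E^2\oplus E^2,\qquad\omega\big((f_1,g_1),(f_2,g_2)\big)=\langle f_1,g_2\rangle-\langle f_2,g_1\rangle,
\]
and
\begin{align*}
\mu(\lambda,t)&=\{(\iota_tf,\iota_tg):(f,g)\in\tr_tK_{\lambda,t}\}\oplus\{(h,h):h\perp\iota_tT_t\},\\
\nu&=(E\oplus0)\oplus(0\oplus E).
\end{align*}
We show in Section \ref{sec:path} that $\mu(\lambda,t)\cap\nu\cong\ker(L_t-\lambda)$. The Maslov index of $t\mapsto\mu(\lambda,t)$ is thus a signed count of the conjugate times of $L-\lambda$.

\subsection{The residual spectrum}
Let $\{\Omega_t\}$ be tame and $\cX_t=H^1(\Omega_t)$. The \emph{concentration set} $Z_c$ is defined as follows: $x\notin Z_c$ if $x$ has a neighborhood $U$ such that every bounded sequence $u_k\in H^1(\Omega_{t_k})$ with $c\ne t_k\to c$ is precompact in $L^2(U)$. It will be seen to be a compact null set.

Let $\lambda_j(t,\delta)$ be the $j$th minimax value of $D(u,u)/\|u\|_{L^2}^2$ on
\begin{equation}\label{localspace}
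\{u\in H^1(\Omega_t):u(x)=0\text{ when }\dist(x,Z_c)\ge\delta\},
\end{equation}
with $\lambda_j=\infty$ if this space is trivial. A sequence $\epsilon_k\downarrow0$ is \emph{admissible at $c$} if the inner limits in
\begin{equation}\label{residual}
\sigma_j^\pm(c)=\lim_{i\to\infty}\lim_{k\to\infty}\lambda_j(c\pm\epsilon_k,1/i)
\end{equation}
exist in $(-\infty,\infty]$ for all $i$ and $j$. The outer limits then exist by monotonicity. By a diagonal argument, every sequence has an admissible subsequence. The finite numbers $\sigma_j^\pm(c)$ form the \emph{residual spectra} at $c$, and we put
\[
m_c^\pm(\lambda)=\#\{j:\sigma_j^\pm(c)<\lambda\},\qquad m_a^-=m_b^+=0.
\]
For a given sequence, these numbers depend only on the domains and coefficients in an arbitrarily small neighborhood of $Z_c$.

\subsection{Statement of results}
The first step is to remove the diffeomorphisms from \eqref{old}.

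\begin{prop}\label{continuous}
If $(\Omega_t,\cX_t)$ is continuous on $[a,b]$, then for each $\lambda\in\bbR$ the path $t\mapsto\mu(\lambda,t)$ is continuous in the Fredholm--Lagrangian Grassmannian $\cF\Lambda_\nu(\cH)$, and
\[
\Mas(\mu(\lambda,t);\nu)=\Mor(L_a-\lambda)-\Mor(L_b-\lambda).
\]
\end{prop}

In particular, our index agrees with that of \cite{CJM} on every interval where the latter is defined, so their crossing formulas remain available there. Tame families need not be continuous, and for them we have our main result.

\begin{theorem}\label{thm:main}
Let $\{\Omega_t\}$ be tame and $\cX_t=H^1(\Omega_t)$. The set $\cC$ of times at which the family is not continuous is finite. Put $I_\epsilon=\{t\in[a,b]:\dist(t,\cC)\ge\epsilon\}$, and let $\epsilon_k$ be admissible at each $c\in\cC$. Then $\sigma^\pm_j(c)\to\infty$ as $j\to\infty$. If $\lambda$ lies outside the spectrum of $L_c$ and the residual spectra at $c$ for each $c\in\cC$, then
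\begin{equation}\label{main}
\Mas\big(\mu(\lambda,t)|_{I_{\epsilon_k}};\nu\big)=\Mor(L_a-\lambda)-\Mor(L_b-\lambda)+\sum_{c\in\cC}\left[m_c^+(\lambda)-m_c^-(\lambda)\right]
\end{equation}
for all large $k$. For a tame analytic sublevel family, $m_c^-=0$, and $Z_c\cap\Omega$ consists of critical points of $f$ at level $c$.
\end{theorem}

The index over $I_\epsilon$ is the sum of the indices over its components. The excluded values of $\lambda$ form a discrete set. Taking $\lambda<0$ close to zero, we therefore obtain a formula for $\Mor(L_a)-\Mor(L_b)$ with no nondegeneracy assumption. A residual spectrum may be infinite: for the Laplacian on $\Omega_t=(0,1)\times(-t,t)$, with $c=0$, it is the Neumann spectrum of $(0,1)$.

If the residual spectra are the same for all admissible sequences, then \eqref{main} holds for every small $\epsilon$, and we denote its left-hand side by $\Mas(\mu(\lambda,t);\nu)$. This is so in the next two results.

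\begin{cor}\label{cor:Morse}
Let $\Omega$ be a smooth bounded domain and $f\in C^\infty(\overline\Omega)$. Suppose all critical points of $f$ in $\overline\Omega$, and of $f|_{\pO}$, are nondegenerate. Consider \eqref{sub} with $a<\min f$, $b>\max f$ and $\cX_t=H^1(\Omega_t)$, so that $L_b$ is the operator on $\Omega$. The family is tame, and it is continuous except at the levels of the local minima of $f$ on $\overline\Omega$. If $\lambda\ne V(p)$ and $\lambda\notin\sigma(L_{f(p)})$ for each local minimum $p$, then
\[
\Mor(L_b-\lambda)=\#\{\text{local minima }p:V(p)<\lambda\}-\Mas(\mu(\lambda,t);\nu).
\]
\end{cor}

A term of this kind appears at the center of a star-shaped domain in \cite{CJLS}. Degenerate critical points behave differently.

\begin{theorem}\label{thm:plane}
Let $n=2$. To each isolated critical point $p$ of an analytic function $f$ there corresponds a number $\kappa(p)\in[0,\infty]$, depending only on $A(p)$ and the germ of $f$, with the following property. Consider an analytic sublevel family with $\Omega_a=\emptyset$, $\overline{\Omega_b}\subset\Omega$ and only isolated critical points in $\overline{\Omega_b}$, and let $\cX_t=H^1(\Omega_t)$. Then
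\begin{equation}\label{plane}
\Mor(L_b-\lambda)=\#\{\text{critical points }p\in\Omega_b:V(p)+\kappa(p)<\lambda\}-\Mas(\mu(\lambda,t);\nu)
\end{equation}
for all $\lambda$ outside a discrete set. At a local minimum $\kappa(p)=0$. For $A=I$ and
\begin{equation}\label{example}
f(x,y)=y^4+x^{18}y^2+\vartheta x^{45},\qquad\vartheta>0,
\end{equation}
one has $\kappa(0)=\kappa_*\vartheta^{2/9}$, where $0<\kappa_*<\infty$.
\end{theorem}

The origin is not an extremum of \eqref{example}, and all the sublevel sets of this function in $\bbR^2$ are diffeomorphic to a disc. Hence the correction cannot be read off from the topology of the family and the values of $V$.

\section{Construction of the symplectic path}\label{sec:path}

In this section the family is continuous on $[a,b]$.

\subsection{The solution space}
Let $P_t$ be the projection of $E$ onto $H^1(\Omega_t)$, let $j\colon E\to L^2(G)$ be the first component, and put $M_t=(jP_t)^*jP_t$. If $x_k\rightharpoonup x$ in $E$ and $t_k\to c$, then $P_{t_k}x_k\rightharpoonup P_cx$ by (C1), so $jP_{t_k}x_k\to jP_cx$ by (C2). It follows that $M_t$ is compact and norm continuous in $t$. Setting $B_{\lambda,t}=I-(\lambda+\Lambda)M_t$, we have
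\begin{equation}\label{KB}
K_{\lambda,t}=\{u\in E:B_{\lambda,t}u\in T_t\},\qquad\tr_tu=(\Pi_tu,B_{\lambda,t}u).
\end{equation}

\begin{lemma}\label{invertible}
The operator $S_{\lambda,t}=B_{\lambda,t}+i\Pi_t$ is invertible on the complexification of $E$. In particular, $\tr_t$ is injective on $K_{\lambda,t}$.
\end{lemma}

\begin{proof}
It is a compact perturbation of the invertible operator $I+i\Pi_t$, so it suffices to prove injectivity. If $S_{\lambda,t}u=0$, the imaginary part of $\langle S_{\lambda,t}u,u\rangle$ gives $\Pi_tu=0$, and then $B_{\lambda,t}u=0$. Thus $u\in H^1_0(\Omega_t)$, and $D(u,v)=\lambda\langle u,v\rangle_{L^2}$ for every $v\in H^1(\Omega_t)$. The extension of $u$ by zero solves $Lu=\lambda u$ in $G$, and vanishes by (U).
\end{proof}

\begin{lemma}\label{lagrangian}
The map $\mu\colon\bbR\times[a,b]\to\cF\Lambda_\nu(\cH)$ is well defined and continuous, and it is smooth in $\lambda$.
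\end{lemma}

\begin{proof}
Use the coordinates $(g+if,g-if)$ on the complexification of $\cH$, and let $R_t=(I+i\Pi_t)^{-1}$. By \eqref{KB}, $S_{\lambda,t}$ maps the complexification of $K_{\lambda,t}$ onto that of $T_t$. If $\tr_tu=(f,g)$ and $h=g+if$, then $g-if=h-2i\Pi_tS_{\lambda,t}^{-1}h$. On the second summand of $\mu$ we have $g-if=-i(g+if)$. So the complexification of $\mu(\lambda,t)$ is the graph of
\[
U_{\lambda,t}=-iI-2i\,\iota_t\big(S_{\lambda,t}^{-1}-R_t\big)\iota_t^*.
\]
The operators $R_t$, $\iota_t$ and their adjoints are strongly continuous. Multiplication on either side by such a family preserves norm continuous families of compact operators. Since
\[
S_{\lambda,t}^{-1}-R_t=\left[\big(I-(\lambda+\Lambda)R_tM_t\big)^{-1}-I\right]R_t,
\]
the operator $U_{\lambda,t}+iI$ is compact, norm continuous in $(\lambda,t)$ and smooth in $\lambda$.

The symmetry of $D$ makes $\mu(\lambda,t)$ isotropic, so $U_{\lambda,t}$ is an isometry. Having index zero, it is unitary, and hence $\mu(\lambda,t)$ is Lagrangian. The projection onto the graph of a unitary $U$ is $\frac12\left(\begin{smallmatrix}I&U^*\\U&I\end{smallmatrix}\right)$. The projection onto $\mu(\lambda,t)$ therefore has the stated regularity, and differs by a compact operator from the projection onto the diagonal $\{(h,h)\}$. The diagonal is complementary to $\nu$, so $(\mu(\lambda,t),\nu)$ is a Fredholm pair.
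\end{proof}

\subsection{The intersection}
Let $\tr_tu=(f,g)$ and $h=(h',h'')\perp\iota_tT_t$. The vector $(\iota_tf+h,\iota_tg+h)$ lies in $\nu$ exactly when $\Pi''_tf+h''=0$ and $\Pi'_tg+h'=0$. Both sums are orthogonal, so this means that $h=0$, $u\in\cX_t$ and $g\perp\cX_t$. With Lemma \ref{invertible} we obtain $\mu(\lambda,t)\cap\nu\cong\ker(L_t-\lambda)$.

\begin{proof}[Proof of Proposition \ref{continuous}]
The spectrum of $L_t$ lies above $-\Lambda$, so we may assume $\lambda>-\Lambda$. Fix $t$, and let $u_*\in\ker(L_t-\lambda_*)$. Then $u_s=\operatorname{Re}S_{s,t}^{-1}S_{\lambda_*,t}u_*$ is a smooth path through $u_*$ with $u_s\in K_{s,t}$. Since $B_{s,t}u_s\in T_t$ for all $s$, the crossing form at $s=\lambda_*$ is
\[
\omega\big(\tr_tu,(\tr_tu)'\big)=\langle u,(Bu)'\rangle_E-\langle u',Bu\rangle_E=-\langle u,M_tu\rangle_E=-\|u_*\|_{L^2}^2.
\]
Hence the path $s\mapsto\mu(s,t)$ on $[-\Lambda,\lambda]$ has index $-\Mor(L_t-\lambda)$. The path $t\mapsto\mu(-\Lambda,t)$ has no crossings. Homotopy invariance on $[-\Lambda,\lambda]\times[a,b]$ gives the result.
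\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $\cX_t=H^1(\Omega_t)$, and in this section the family is tame. We show that (C1) holds at all times and (C2) at all but finitely many, and then measure the failure of (C2).

We use the standard properties of bounded subanalytic sets \cite{BM88,DM96}: cell decomposition, subanalytic choice, uniform bounds on the number of components of fibers, and the inequality $\dim(\overline X\setminus X)<\dim X$. Shrinking the charts in (T1), we assume that they are bi-Lipschitz maps onto cubes.

\subsection{Convergence of the Sobolev spaces}

\begin{lemma}\label{Mosco}
Condition {\rm(C1)} holds at every $c$, and $Z_c$ is a compact null set.
\end{lemma}

\begin{proof}
By a partition of unity we may work in one chart, so we assume the family is subanalytic. We take $c=0$ and $t\downarrow0$, and write $\Omega_+=\Omega_{0+}$.

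Let $\Gamma$ be the set of limits of sequences $x_k\in\pO_{t_k}$ with $t_k\downarrow0$. The set $\bigcup_{t>0}\pO_t\times\{t\}$ has dimension at most $n$, so $\Gamma$ is a compact subanalytic set of dimension at most $n-1$. A point outside $\Gamma$ has a ball around it that either lies in $\Omega_t$ for all small $t$, or misses $\Omega_t$ for all small $t$. Thus $\Omega_+$ is a union of components of $\bbR^n\setminus\Gamma$, and $1_{\Omega_t}\to1_{\Omega_+}$ almost everywhere. By Rellich's theorem there is no concentration outside $\Gamma$. The same holds for $t\uparrow0$, which proves the claim about $Z_c$.

We next find a compact subanalytic set $\Sigma$ with $\dim\Sigma\le n-2$ and the following property. Near each point of $\Gamma\setminus\Sigma$, after a permutation of coordinates, $\Gamma$ is an analytic graph $x_n=g(x')$, and there are continuous functions $g_t$, converging uniformly to $g$, whose graphs miss $\Omega_t$.

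Outside a set of dimension at most $n-2$, $\Gamma$ is a finite union of analytic graphs that are open in $\Gamma$. For each of them choose $g_t(x')$ subanalytically so that $(x',g_t(x'))$ is a nearest point to $(x',g(x'))$ among the points outside $\Omega_t$ on the same vertical line. The discontinuities of $(x',t)\mapsto g_t(x')$ have dimension at most $n-1$, so they accumulate at $t=0$ on a set of dimension at most $n-2$. The closure of the graph of this function meets $t=0$ in dimension at most $n-1$. Consequently, for $x'$ outside a closed set of dimension at most $n-2$, the set of cluster values at $(x',0)$ is both connected and finite. It contains $g(x')$ by the definition of $\Gamma$, so it equals $\{g(x')\}$. This gives $\Sigma$. By (T2) we may enlarge $\Sigma$ so that $\Omega_+\setminus\Sigma=\Omega_0\setminus\Sigma$.

The set $\Sigma$ has finite $(n-2)$-dimensional measure, hence zero capacity. Therefore $\Omega_0$ and $\Omega_+$ have the same spaces $H^1$ and $H^1_0$. Moreover, truncation and multiplication by cutoffs approximate any $H^1$ function by functions vanishing near $\Sigma$.

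Every compact subset of $\Omega_+$ lies in $\Omega_t$ for small $t$. So each element of $H^1_0(\Omega_+)$ is a strong limit from $H^1_0(\Omega_t)$, and each weak limit from $H^1(\Omega_t)$ belongs to $H^1(\Omega_+)$. Two assertions remain.

First, let $u\in H^1(\Omega_+)$. To approximate it from $H^1(\Omega_t)$, we may assume that it is supported near a point of $\Gamma\setminus\Sigma$. Let $u^+$ and $u^-$ be its restrictions above and below $\Gamma$, each extended across $\Gamma$ by reflection. Define $u_t$ on $\Omega_t$ to be $u^+$ above the graph of $g_t$ and $u^-$ below it. Since this graph misses $\Omega_t$, we have $u_t\in H^1(\Omega_t)$, and $u_t\to u$ in $E$ by dominated convergence.

Second, let $u$ be a weak limit of $u_k\in H^1_0(\Omega_{t_k})$. Then $u\in H^1(\bbR^n)$, and $u=0$ almost everywhere outside $\Omega_+$. Integration along vertical lines gives, locally on $\Gamma\setminus\Sigma$,
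\[
\int|u_k(x',g(x'))|^2\,dx'\le\sup|g_{t_k}-g|\;\|\nabla u_k\|_{L^2}^2\longrightarrow0.
\]
So $u$ has zero trace on $\Gamma\setminus\Sigma$. Truncating, cutting off near $\Sigma$ and using a partition of unity, we conclude that $u\in H^1_0(\Omega_+)$.
\end{proof}

\subsection{Compactness}
The following lemma is proved in Appendix \ref{app:Poincare}. We write $u_P$ for the mean of $u$ over $P$.

\begin{lemma}\label{cover}
Assume {\rm(T1)} and fix $c$. There are a constant $C$ and a neighborhood of $c$ with the following property. For each $t$ in this neighborhood and each integer $N\ge1$, $\Omega_t$ is covered up to a null set by at most $CN^{n+1}$ subsets $P$ of positive measure, such that
\begin{equation}\label{Poincare}
\sum_P\int_P|u-u_P|^2\le CN^{-2}\int_{\Omega_t}|\nabla u|^2\quad\text{for all }u\in H^1(\Omega_t).
\end{equation}
For all but finitely many $c$, one can arrange that $\min|P|$ stays bounded away from zero as $t\to c$, for each fixed $N$. For an analytic sublevel family one can arrange this as $t\uparrow c$, for every $c$.
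\end{lemma}

On the subspace where all the means $u_P$ vanish, \eqref{Poincare} gives $\|u\|_{L^2}^2\le CN^{-2}\|\nabla u\|_{L^2}^2$. Hence each embedding $H^1(\Omega_t)\subset L^2(\Omega_t)$ is compact, and the $j$th eigenvalue of $L_t$ tends to infinity with $j$, uniformly for $t$ near $c$. This eigenvalue is a lower bound for $\lambda_j(t,\delta)$, so $\sigma_j^\pm(c)\to\infty$.

If also $|P|\ge v_N>0$, then for every measurable set $X$
\[
\int_{X\cap\Omega_t}u^2\le2CN^{-2}\|\nabla u\|_{L^2}^2+2CN^{n+1}v_N^{-1}|X|\,\|u\|_{L^2}^2.
\]
Taking $X$ to be a small neighborhood of $Z_c$, we obtain (C2). Thus $\cC$ is finite, and analytic sublevel families satisfy (C2) from the left.

\subsection{The jump of the Morse index}

\begin{lemma}\label{split}
Let $\epsilon_k$ be admissible at $c$, fix a sign, and put $t_k=c\pm\epsilon_k$. Suppose $\lambda\notin\sigma(L_c)$ and $\lambda\ne\sigma_j^\pm(c)$ for all $j$. Then for large $k$ we have $\lambda\notin\sigma(L_{t_k})$ and
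\[
\Mor(L_{t_k}-\lambda)=\Mor(L_c-\lambda)+m_c^\pm(\lambda).
\]
\end{lemma}

\begin{proof}
Let $W$ be the span of the eigenfunctions of $L_c$ with eigenvalue below $\lambda$. Put $d=\dim W$ and $m=m_c^\pm(\lambda)$, and let $\delta=1/i$.

For large $k$ the space $P_{t_k}W$ has dimension $d$, and \eqref{localspace} has an $m$-dimensional subspace $W_k'$ such that
\[
D(u,u)-\lambda\|u\|^2_{L^2}\le-\eta\|u\|_E^2\quad\text{on }P_{t_k}W\text{ and on }W_k'.
\]
Here $\eta>0$ is independent of $\delta$, because $\lim_k\lambda_m(t_k,\delta)\le\sigma^\pm_m(c)<\lambda$ when $m\ge1$. For $w\in P_{t_k}W$ and $v\in W_k'$ the cross term is bounded by
\[
C\,\|1_{\{\dist(\cdot,Z_c)<\delta\}}\,w\|_E\,\|v\|_E.
\]
Since $|Z_c|=0$ and $P_{t_k}\to I$ on $W$, this is at most $\frac\eta2\|w\|_E\|v\|_E$ if $\delta$ is small and $k$ is large. So $D-\lambda$ is negative definite on a space of dimension $d+m$.

It remains to show that $L_{t_k}$ has at most $d+m$ eigenvalues in $(-\infty,\lambda]$ for large $k$. If not, take $d+m+1$ orthonormal eigenfunctions along a subsequence. We may assume that their eigenvalues converge and that they converge weakly in $E$. The limits lie in $H^1(\Omega_c)$ by Lemma \ref{Mosco}. Testing the equations against $P_{t_k}v$, with $v\in H^1(\Omega_c)$, shows that the limits lie in $W$. Taking linear combinations, we obtain $m+1$ sequences, $L^2$-orthonormal for each $k$, that tend weakly to zero and on whose span $D(v,v)\le\lambda\|v\|_{L^2}^2$.

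These sequences tend to zero in $L^2$ outside every neighborhood of $Z_c$. Let $0\le\chi\le1$ be smooth, equal to one near $Z_c$ and supported within distance $\delta$ of $Z_c$. For normalized $v$ in the span, $(1-\chi)v$ and $v\nabla\chi$ tend to zero uniformly in $L^2$. Thus $\|\chi v\|_{L^2}\to1$, and \eqref{square} gives $D(\chi v,\chi v)\le\lambda+o(1)$. Hence $\lim_k\lambda_{m+1}(t_k,\delta)\le\lambda$ for every $\delta$. This gives $\sigma^\pm_{m+1}(c)\le\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{continuous} on each component of $I_{\epsilon_k}$ and Lemma \ref{split} at each endpoint $c\pm\epsilon_k$. Summing gives \eqref{main}.

Now consider an analytic sublevel family. If $\sigma_1^-(c)$ were finite, there would be a bounded, $L^2$-normalized sequence $u_k\in H^1(\Omega_{t_k})$ with $t_k\uparrow c$ and supports shrinking to the null set $Z_c$. This contradicts (C2) from the left, so $m_c^-=0$. Points where $f\ne c$ are not in $Z_c$. Near a regular point in $\Omega$ we may use $f$ as a coordinate and reflect in $\{f=t\}$, so Rellich's theorem excludes these points as well.
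\end{proof}

\section{The local contributions}\label{sec:local}

\subsection{The general framework}
Consider a tame family \eqref{sub} and a point $p$ with $f(p)=c$. Let $\kappa_j(t,\delta)$ be the $j$th minimax value of $\int A(p)\nabla u\cdot\nabla u/\int u^2$ on the functions in $H^1(\Omega_t)$ that vanish outside $B_\delta(p)$. We write
\[
\kappa_j(p)=\lim_{\delta\downarrow0}\liminf_{t\downarrow c}\kappa_j(t,\delta)=\lim_{\delta\downarrow0}\limsup_{t\downarrow c}\kappa_j(t,\delta)
\]
when the two expressions agree. By monotonicity, the balls may be replaced by any shrinking neighborhoods. If $p\notin Z_c$, then $\kappa_j(p)=\infty$ for all $j$.

\begin{lemma}\label{freeze}
Suppose $Z_c$ is finite and all the $\kappa_j(p)$ exist for $p\in Z_c$. Then for every admissible sequence the residual spectrum $\{\sigma_j^+(c)\}$ consists of the finite numbers $V(p)+\kappa_j(p)$, with multiplicity.
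\end{lemma}

\begin{proof}
For small $\delta$ the space \eqref{localspace} is a direct sum over $p\in Z_c$. On $B_\delta(p)$ substitute $u=e^{-\beta(p)\cdot(x-p)}v$ in \eqref{square}. If $\rho$ is the frozen Rayleigh quotient of $v$, then the Rayleigh quotient of $u$ differs from $V(p)+\rho$ by at most $\eta(\delta)(1+\rho)$, where $\eta(\delta)\to0$ independently of $t$. The minimax principle gives the result.
\end{proof}

\subsection{The quasihomogeneous case}
Fix weights $w_i>0$, and let $d_r\xi=(r^{w_1}\xi_1,\dots,r^{w_n}\xi_n)$. Let $H$ be either $\bbR^n$ or $\{\xi_1>0\}$.

\begin{prop}\label{homogeneous}
Suppose that in $C^1$ coordinates $\xi$ centered at $p$ we have $\Omega=H$ and $f=c+h$, where $h$ is a polynomial with $h(d_r\xi)=rh(\xi)$. Assume that $h$ and $h|_{\p H}$ have no nonzero critical points. If $h\ge0$ on $H$, then $\kappa_1(p)=0$ and $\kappa_2(p)=\infty$. Otherwise $p\notin Z_c$.
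\end{prop}

\begin{proof}
The conclusions are invariant under bi-Lipschitz maps, so we take $\Omega_t=\{\xi\in H:h(\xi)<t\}$. Put $Q_r=d_r(-1,1)^n$ and $w=\min w_i$. Note that $d_r\Omega_t=\Omega_{rt}$. For $t>0$, the sets $\Omega_t$ and $\Omega_t\cap Q_1$ are connected, since the dilations with $r\le1$ move each of their points toward the origin.

If $h\ge0$ on $H$, then $h>0$ on $\overline H\setminus\{0\}$, because a zero would be a critical point of $h$ or $h|_{\p H}$. So $\Omega_1$ is bounded. By Lemma \ref{cover} it has a compact Sobolev embedding, and hence a Poincar\'e inequality. Scaling gives
\[
\int_{\Omega_t}|u-u_{\Omega_t}|^2\le Ct^{2w}\int_{\Omega_t}|\nabla u|^2\qquad(0<t\le1),
\]
so $\kappa_2=\infty$. Constant functions give $\kappa_1=0$.

Now suppose $\Omega_0\ne\emptyset$. Near any nonzero point of $\overline H$ we can use $h$ as a coordinate, together with $\xi_1$ if the point is on $\p H$. By reflection there is no concentration at such points. Let $\cA=Q_1\setminus Q_{1/2}$ and $\cA'=Q_2\setminus\overline{Q_{1/4}}$. Integrating in the $h$ direction in finitely many such charts, we find $s_0>0$ such that
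\begin{equation}\label{shell}
\int_{\Omega_s\cap\cA}u^2\le C\int_{\Omega_0\cap\cA'}u^2+C\int_{\Omega_s\cap\cA'}|\nabla u|^2\qquad(0<s\le s_0).
\end{equation}
For $s=s_0$ the same inequality holds with $Q_1$ in place of both $\cA$ and $\cA'$. This is because $\Omega_{s_0}\cap Q_1$ is connected, meets $\Omega_0$ and has a compact embedding.

Let $r\le1$ and $0<t\le s_0r$. Cover $Q_r$ by $Q_{t/s_0}$ and the shells $d_\rho\cA$ with $\rho=2^{-i}r\ge t/s_0$, $i\ge0$. Rescaling these inequalities and adding them gives
\[
\int_{\Omega_t\cap Q_r}u^2\le C\int_{\Omega_0\cap Q_{2r}}u^2+Cr^{2w}\int_{\Omega_t\cap Q_{2r}}|\nabla u|^2.
\]
The Sobolev embedding for $\Omega_0\cap Q_{r_0}$ is compact for each fixed $r_0$. Hence the right-hand side tends to zero with $r$, uniformly for $u$ bounded in $H^1(\Omega_t)$. This excludes concentration at the origin as $t\downarrow0$. For $t\uparrow0$ we use (C2) from the left for the analytic sublevel family of $h$ on $H\cap Q_{r_0}$.
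\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Morse}]
At an interior critical point the Morse lemma makes $f-f(p)$ a nondegenerate quadratic form. At a critical point of $f|_{\pO}$ we apply the Morse lemma in the tangential variables $\xi'$, with $\xi_1$ as a parameter. After a change of $\xi_1$, the function $f-f(p)$ becomes a nondegenerate quadratic form in $\xi'$ plus $\pm\xi_1$ or $\pm\xi_1^2$. At all other points we can take $f-f(p)=\xi_n$. So the family is tame, and Proposition \ref{homogeneous} applies everywhere.

It follows that $Z_c$ is the set of local minima at level $c$. Near these points $\Omega_t$ is empty for $t<c$, so $m_c^-=0$. Lemma \ref{freeze} and Theorem \ref{thm:main} complete the proof.
\end{proof}

\subsection{The planar case}\label{ss:plane}
Formula \eqref{plane} follows from Theorem \ref{thm:main}, Lemma \ref{freeze} and the next proposition, with $\kappa=\kappa_1$.

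\begin{prop}\label{planar}
Let $p\in\Omega\subset\bbR^2$ be an isolated critical point of an analytic function $f$. Then $\kappa_1(p)$ exists and $\kappa_2(p)=\infty$. If $p$ is a local minimum, then $\kappa_1(p)=0$.
\end{prop}

We will find that $1/\kappa_1$ is the limit of the product of two quantities: the area of a small room around $p$, and the electrical resistance of the channels leading out of it.

After an affine change of variables and subtraction of a constant, we assume $p=0$, $f(0)=0$ and $A(0)=I$. Write $x=(r\cos\theta,r\sin\theta)$ and $r=e^s$. The Dirichlet integral is then $\iint(u_s^2+u_\theta^2)\,ds\,d\theta$, and the area element is $e^{2s}\,ds\,d\theta$. If $f_\theta\equiv0$, then $f=\pm|\xi|^{2k}$ in suitable coordinates, and Proposition \ref{homogeneous} applies.

Otherwise, in a small punctured disc, the set $\{f_\theta=0\}$ is a finite union of disjoint arcs $\theta=\gamma(s)$, which we call \emph{branches}. Along a branch, $\gamma$, $f$ and each $\p_\theta^kf$ are Puiseux series in $r$. In particular $\gamma'(s)\to0$ as $s\to-\infty$. Since the critical point is isolated, $f$ is not identically zero on a branch. So each branch is \emph{positive} or \emph{negative}, and along it $|f|$ is increasing and comparable to a positive power of $r$.

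Let $t>0$. A \emph{channel} at height $s$ is a component of $\{\theta:f(s,\theta)<t\}$. Its \emph{spine} is a branch on which $f(s,\cdot)$ attains its minimum over the channel. A \emph{wall} at height $s$ is a branch with $f(s,\gamma(s))\ge t$. A wall remains a wall as $s$ increases, and distinct channels are separated by walls. A channel is \emph{shallow} if $f\ge-t$ on it, and \emph{deep} otherwise.

\begin{lemma}\label{tube}
There is $c_0>0$ with the following property in a fixed small disc. Let a channel at height $s$ have angular length $w$ and spine $\gamma$. Then the arc $|\theta-\gamma(s')|<c_0w$ at height $s'$ lies in $\Omega_t$ in each of these cases:
\begin{enumerate}
\item $s-1\le s'\le s$;
\item $s'\le s$ and the channel is shallow;
\item $s'\ge s$ and the channel is deep.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_\theta=r^mg(r,\theta)$ with $g$ analytic and $g(0,\cdot)\not\equiv0$. For some $N$ and all small $r$ we have $\sum_{k=1}^N|\p_\theta^kf|\ge C^{-1}r^m$ and $|\p_\theta^{N+1}f|\le Cr^m$. Put
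\[
\Phi(s,w)=\sum_{k=1}^N|\p_\theta^kf(s,\gamma(s))|\,w^k,\qquad d(s)=t-f(s,\gamma(s)).
\]
On an arc of length $w\le1$ containing $\gamma(s)$, the Taylor remainder is at most $Cw\,\Phi(s,w)$. By the equivalence of norms on polynomials, the oscillation of $f$ on the arc is comparable to $\Phi(s,w)$ once $w$ is below a fixed constant. Applying this to the channel, or to a subarc of fixed length, gives $\Phi(s,w)\le Cd(s)$.

Each coefficient of $\Phi$ is zero or comparable to a positive power of $r$. In cases (1) and (2) we therefore have $\Phi(s',w)\le C\Phi(s,w)$, and also $d(s)\le Cd(s')$. In case (3), $d$ is comparable to $|f|$ on the branch from height $s$ on. So each term of $\Phi/d$ is zero or comparable to $r^qw^k$ for some real $q$, which is bounded if $q\ge0$ and decreasing in $r$ if $q<0$. In all cases $\Phi(s',w)\le Cd(s')$. Since $\Phi(s',2c_0w)\le2c_0\Phi(s',w)$, the oscillation of $f$ on the stated arc is less than $d(s')$ for small $c_0$.
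\end{proof}

Fix a small $\delta$, and let $t\downarrow0$. In the next two lemmas $u\in H^1(\Omega_t)$ vanishes outside $B_\delta$, and the terms $o(1)$ are uniform in $u$. For small $t$ we have $B_{3t}\subset\Omega_t$, and we let $z(u)$ be the mean of $u$ on $\p B_t$. The room $\Theta_t$ is the union of the shallow channels. On the spine of a shallow channel $|f|\le t$, so $\Theta_t\subset B_{Ct^\alpha}$ for some $\alpha>0$.

\begin{lemma}\label{mass}
We have $\|u-z(u)1_{\Theta_t}\|_{L^2(\Omega_t)}\le(C\delta+o(1))\|\nabla u\|_{L^2}$, with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
On $B_t$ we use Poincar\'e's inequality. Let $I$ be a channel of length $w$ at height $s\in(\log t,\log\delta)$, and let $\phi(s')$ be the mean of $u$ on the arc of Lemma \ref{tube}. Then $|u-\phi(s)|\le\int_I|u_\theta|$ on $I$. Since $\gamma'$ is bounded,
\[
w|\phi(s)-\phi(s')|^2\le C|s-s'|\,\|\nabla u\|_{L^2}^2
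\]
in the ranges given by that lemma. If $I$ is deep, take $s'=\log\delta$, where $\phi=0$. If $I$ is shallow, take $s'=\log t$, where $w|\phi-z(u)|^2\le C\|\nabla u\|^2_{L^2}$ by the trace inequality on $B_t$. We obtain
\[
\int_I|u-z(u)1_{\Theta_t}|^2\,d\theta\le C\int_Iu_\theta^2\,d\theta+C\|\nabla u\|_{L^2}^2\cdot
\begin{cases}\log\delta-s,&I\text{ deep},\\|\log t|,&I\text{ shallow}.\end{cases}
\]
Now sum over the boundedly many channels at height $s$, multiply by $e^{2s}$ and integrate, recalling that $e^s\le Ct^\alpha$ for shallow channels.
\end{proof}

Restricting to the hyperplane $z(u)=0$ shows that $\kappa_2=\infty$. If there is no negative branch, then $p$ is a strict local minimum, and constant functions give $\kappa_1=0$.

Otherwise let $\gamma_1,\dots,\gamma_l$ be the negative branches. Let $I_i(s)$ be the channel containing $\gamma_i(s)$, and $w_i(s)$ its length. Define
\[
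k_i(s,\theta)=\frac{1_{I_i(s)}(\theta)}{w_i(s)}\quad(\log t<s<\log\delta),\qquad R(t,\delta)=\min\Big\|\sum_ip_ik_i\Big\|^2.
\]
The norm is that of $L^2(ds\,d\theta)$, and the minimum is over $p_i\ge0$ with $\sum p_i=1$. Put $\eta(\delta)=\max_i\sup_{s\le\log\delta}|\gamma_i'(s)|$, which tends to zero with $\delta$.

\begin{lemma}\label{resistance}
We have
\[
R^{1/2}\le\sup_u\frac{|z(u)|}{\|\nabla u\|_{L^2}}\le\big(1+l\eta(\delta)+o(1)\big)R^{1/2}+C|\log t|^3.
\]
\end{lemma}

\begin{proof}
Let $(p_i)$ be a minimizer, so that $\langle\sum_ip_ik_i,k_j\rangle\ge R$ for every $j$. For $(s,\theta)\in\Omega_t$ with $\log t\le s\le\log\delta$, let $U_i(s,\theta)$ be the integral of $1/w_i(s')$ over those $s'\in(\log t,s)$ for which the branches that are walls at height $s'$ do not separate $(s,\theta)$ from $\gamma_i$. Set $U_i=0$ on $B_t$. A point of $\Omega_t$ lies on none of these branches, so $U_i$ is locally Lipschitz, with $\p_\theta U_i=0$ and $\p_sU_i=k_i$. For small $t$, every channel at height $\log\delta$ is one of the $I_j$, and $U_i=\langle k_i,k_j\rangle$ on it. Hence
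\[
u=\Big(R-\sum_ip_iU_i\Big)_+
\]
vanishes on $\p B_\delta$. It has $z(u)=R$ and $\|\nabla u\|_{L^2}^2\le R$, which gives the lower bound.

Since $p_i\|k_i\|\le R^{1/2}$, the upper bound follows once we prove, for each $i$, that
\begin{equation}\label{current}
\Big|z(u)+\iint k_iu_s\,ds\,d\theta\Big|\le\Big[\big(\eta(\delta)+o(1)\big)\|k_i\|+C|\log t|^3\Big]\|\nabla u\|_{L^2}.
\end{equation}
Let $h=|\log t|^{-2}$ and $s_m=s_0+mh$, where $s_0\in[\log t,\log t+h]$ is to be chosen. We stop at the first $s_m\ge\log\delta$. Let $J_m$ be the set of angles $\xi$ such that $\gamma_i(s)+\xi\in I_i(s)$ for all $s\in[s_{m-1},s_m]$. We claim that
\begin{equation}\label{Jm}
|J_m|^{-1}\le Cw_i(s_m)^{-1}\le C_\delta\|k_i\|^2.
\end{equation}

The spine $\gamma_j$ of $I_i(s)$ is negative, and it lies in the same channel as $\gamma_i$ at all lower heights. So the arcs of Lemma \ref{tube}(1) lie in $I_i$. The Puiseux expansions give $|\gamma_j'-\gamma_i'|\le C\dist(\gamma_j,\gamma_i)$, so over $[s_{m-1},s_m]$ these arcs move by at most $Chw_i(s_m)$ relative to $\gamma_i$. This proves the first inequality. The same lemma gives $w_i(s')\le Cw_i(s)$ for $s\le s'\le s+1$. As $\|k_i\|^2=\int ds/w_i$, the second inequality follows when $s_m\le\log\delta-1$. At the remaining heights $w_i$ has a positive lower bound independent of $t$, and \eqref{Jm} is proved.

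Define $\tilde k=1_{\gamma_i(s)+J_m}/|J_m|$ on the $m$th strip, and $\tilde k=k_i=1/2\pi$ for $\log t<s<s_0$. Cut $\tilde k$ off at $s=\log\delta$. On the $m$th strip,
\[
\int|\tilde k-k_i|^2\,d\theta=|J_m|^{-1}-w_i(s)^{-1}.
\]
Consider the angular distances along $I_i(s)$ from $\gamma_i(s)$ to its two ends, both taken to be $\pi$ if $I_i(s)$ is the whole circle. They lie between $t/C$ and $2\pi$. They are subanalytic in $(r,t)$, so they have boundedly many intervals of monotonicity in $s$. Their logarithms therefore have total variation $O(|\log t|)$. It follows that
\[
|J_m|\ge\exp\big(-|\log t|^{-1/2}\big)\,w_i(s)
\]
on all but $O(|\log t|^{3/2})$ strips. By \eqref{Jm}, each exceptional strip contributes at most $C_\delta h\|k_i\|^2$ to $\|\tilde k-k_i\|^2$. Thus $\|\tilde k-k_i\|=o(1)\|k_i\|$, uniformly in $s_0$.

The integral of $\tilde k\,(u_s+\gamma_i'u_\theta)$ over the $m$th strip is the difference of the means of $u$ over $\gamma_i+J_m$ at its two ends. At height $s_m$ the means over $\gamma_i+J_m$ and $\gamma_i+J_{m+1}$ differ by at most $\int_{I_i(s_m)}|u_\theta|$. The first mean is $z(u)$ and the last is zero, so
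\[
\Big|z(u)+\iint\tilde k\,(u_s+\gamma_i'u_\theta)\Big|\le\sum_m\int_{I_i(s_m)}|u_\theta|\,d\theta
\]
for almost every $s_0$. The average of the right-hand side over $s_0$ is at most $Ch^{-1}|\log t|^{1/2}\|\nabla u\|_{L^2}$. A suitable choice of $s_0$ gives \eqref{current}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{planar}]
Since $|\Theta_t|\le Ct^{2\alpha}$, Lemmas \ref{mass} and \ref{resistance} give
\begin{equation}\label{kappa}
\kappa_1(t,\delta)^{-1/2}=\big(1+O(\eta(\delta))+o(1)\big)\big(|\Theta_t|\,R(t,\delta)\big)^{1/2}+O(\delta)+o(1).
\end{equation}
The functions $|\Theta_t|$ and $\langle k_i,k_j\rangle=\int_{\{I_i=I_j\}}dr/(rw_i)$ are parameter integrals of globally subanalytic functions. Such integrals are polynomials in globally subanalytic functions and their logarithms \cite{CLR}, so they are definable in the o-minimal structure $\bbR_{\mathrm{an},\exp}$ \cite{DM96}. Hence $t\mapsto|\Theta_t|R(t,\delta)$ is definable too, and it has a limit in $[0,\infty]$ as $t\downarrow0$.

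The upper and lower limits of $\kappa_1(t,\delta)$ as $t\downarrow0$ are monotone in $\delta$. By \eqref{kappa} they tend to the same value as $\delta\downarrow0$, and
\begin{equation}\label{kappaformula}
\frac1{\kappa_1(p)}=\lim_{\delta\downarrow0}\lim_{t\downarrow0}|\Theta_t|\,R(t,\delta).\qedhere
\end{equation}
\end{proof}

\subsection{An example}
We finish the proof of Theorem \ref{thm:plane} by evaluating \eqref{kappaformula} for \eqref{example}. The origin is the only critical point, and
\[
f_\theta=xy\left(4y^2+2x^{18}-18x^{16}y^2-45\vartheta x^{43}\right).
\]
The last factor is positive in a punctured neighborhood of the origin. So the branches are the four half-axes, and only the negative $x$-axis is a negative branch. The room is $\Theta_t=\Omega_t\cap\{r\le(t/\vartheta)^{1/45}\}$.

Substitute $x=t^{1/36}X$ and $y=t^{1/4}Y$. The rescaled room lies in the set $\{Y^4+X^{18}Y^2<2\}$, which has finite area. Dominated convergence gives
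\[
|\Theta_t|\sim a_*t^{5/18},\qquad a_*=\big|\{Y^4+X^{18}Y^2<1\}\big|.
\]

Next, $R=\int_t^\delta dr/(rw_1)$, where $rw_1$ is the Euclidean length of the channel. Directly from \eqref{example},
\[
(rw_1)^{-1}\le C\big(r^{-1}+t^{-1/4}+r^9(t+r^{45})^{-1/2}\big).
\]
The first two terms have integral $o(t^{-5/18})$. With $r=t^{1/45}X$ and $y=t^{3/10}Y$ we have $f/t\to X^{18}Y^2-\vartheta X^{45}$ near the negative axis, so
\[
rw_1\sim2t^{3/10}X^{-9}(1+\vartheta X^{45})^{1/2}
\]
for each $X>0$. Dominated convergence now gives, for every small $\delta$,
\[
R\sim\frac{t^{-5/18}}2\int_0^\infty\frac{X^9\,dX}{(1+\vartheta X^{45})^{1/2}}=r_*\vartheta^{-2/9}t^{-5/18},
\]
with $0<r_*<\infty$. The powers of $t$ cancel in \eqref{kappaformula}, and $\kappa(0)=\vartheta^{2/9}/(a_*r_*)$.

\appendix

\section{The Maslov index}\label{app:Maslov}

We use the conventions of \cite[Appendix B]{CJM}; see \cite{F04} for proofs. The space $\cF\Lambda_\nu(\cH)$ consists of the Lagrangian subspaces $\mu$ that form a Fredholm pair with $\nu$, with the norm topology on the orthogonal projections $P_\mu$. The Fredholm condition is equivalent to $P_\mu+P_\nu$ being a Fredholm operator, so it is preserved by compact changes of $P_\mu$.

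The Maslov index of a continuous path in $\cF\Lambda_\nu(\cH)$ is additive under concatenation and invariant under homotopies with fixed endpoints. For a $C^1$ path, the crossing form on $\mu(s_*)\cap\nu$ is $x\mapsto\omega(x_s,x_s')|_{s=s_*}$, where $x_s\in\mu(s)$ is any $C^1$ path through $x$. If all crossing forms on $[s_0,s_1]$ are negative definite, the index is $-\sum_{s_0\le s<s_1}\dim(\mu(s)\cap\nu)$.

\section{Poincar\'e inequalities for subanalytic families}\label{app:Poincare}

We prove Lemma \ref{cover}. Resolution of singularities turns the domains into sets that are convex in logarithmic coordinates, and convexity gives a uniform constant.

We use the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL76}, in the form for convex domains given in \cite{BL00}. If $e^{-\Psi}d\ell$ is a finite measure on a convex open set and $\Psi''>0$, then every $v\in C^1\cap L^2(e^{-\Psi}d\ell)$ satisfies
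\[
\inf_{z\in\bbR}\int|v-z|^2e^{-\Psi}d\ell\le\int(\Psi'')^{-1}(dv,dv)\,e^{-\Psi}d\ell.
\]

\begin{lemma}\label{convex}
Let $y^0\in[0,\infty)^m$ and $S\subset(y^0+[0,r]^m)\cap(0,\infty)^m$. Suppose that, in the coordinates $\ell_i=\log y_i$, the set $S$ is convex and open in an affine subspace with Lebesgue measure $d\sigma$. If $d\rho=e^{\zeta\cdot\ell}d\sigma$ is finite on $S$, where $\zeta\in\bbR^m$, then
\[
\inf_{z\in\bbR}\int_S|v-z|^2\,d\rho\le e^mr^2\int_S|\nabla_Sv|^2\,d\rho
\]
for all $v\in C^1(S)\cap L^2(\rho)$. The gradient is taken in the metric $\sum dy_i^2$.
\end{lemma}

\begin{proof}
The function $\Psi=r^{-2}|y-y^0|^2$ takes values in $[0,m]$ on $S$. Its Hessian in the variables $\ell$ is
\[
2r^{-2}\sum_i\big(y_i^2+y_i(y_i-y_i^0)\big)\,d\ell_i^2\ge2r^{-2}\sum_idy_i^2.
\]
Apply the Brascamp--Lieb inequality to $e^{-\Psi}d\rho$, and use $e^{-m}\le e^{-\Psi}\le1$.
\end{proof}

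We also need the following form of Hironaka's theorems. Let $O\subset\bbR^m$ be bounded and subanalytic, and let $\tau$ be nonconstant and analytic on a connected neighborhood of $\overline O$. Then there are an analytic $m$-manifold $\cM$, a compact set $\cM_0\subset\cM$ and an analytic map $\pi$ from $\cM$ to this neighborhood such that:
\begin{enumerate}
\item $O\setminus\pi(\cM_0)$ is a null set;
\item each point of $\cM$ is the origin of coordinates $y$ in which $\det D\pi$ and $\tau\circ\pi$ are monomials times nonvanishing analytic functions, and each open orthant is mapped into $O$ or into its complement.
\end{enumerate}
Indeed, rectilinearization \cite[Theorem 0.2]{BM88} gives finitely many analytic maps $\varphi$ on $\bbR^m$, with compact sets whose images cover $\overline O$, such that each $\varphi^{-1}(O)$ is a union of quadrants. We discard those with $\det D\varphi\equiv0$. For the others we apply resolution of singularities \cite[Theorem 1.10]{BM97} to $y_1\cdots y_m\,(\tau\circ\varphi)\det D\varphi$. This makes that function and the Jacobian of the resolution simultaneously monomial, up to nonvanishing factors.

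\begin{proof}[Proof of Lemma \ref{cover}]
It suffices to work in one chart of (T1). We may also assume $t\ne c$, since the single set $\Omega_c$ is handled by considering a constant family. Take $m=n+1$, $O=\{(x,t):x\in\Omega_t\}$ and $\tau=t-c$.

Cover $\cM_0$ by finitely many relatively compact coordinate boxes. We arrange that on each box either $\tau\circ\pi$ is bounded away from zero, or it is a constant multiple of a monomial $y^\alpha$ with $\alpha\ne0$. In the second case the nonvanishing factor has been absorbed into one coordinate. Keep the orthants that map into $O$, and identify each of them with $(0,1)^m$. On each, $\pi$ is a Lipschitz, subanalytic local diffeomorphism, so it has bounded multiplicity. The part of $O$ that is not covered is subanalytic of dimension at most $n$. Its fibers are therefore null for all $t\ne c$ close to $c$.

For such $t$ only the boxes of the second kind matter. In each of their orthants the preimage of $\Omega_t\times\{t\}$ is empty or of the form
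\[
S=\{y\in(0,1)^m:y^\alpha=\mathrm{const}\cdot|t-c|\}.
\]
In the coordinates $\ell$ this is a convex subset of a hyperplane. Write $|\det D\pi|\asymp y^{\alpha'}$. Since $dt=(t-c)\,\alpha\cdot d\ell$, the pullback of $dx$ to $S$ is comparable to
\[
|t-c|^{-1}\,y^{\alpha'}y_1\cdots y_m\,d\sigma,
\]
with constants independent of $t$.

Divide $(0,1)^m$ into half-open cubes $Q$ of side $1/N$. The sets $P$ are the images in $\Omega_t$ of those intersections $S\cap Q$ that have positive measure. For smooth $u\in H^1(\Omega_t)$, apply Lemma \ref{convex} to $u\circ\pi$ on the relative interior of each $S\cap Q$. We have $|\nabla_S(u\circ\pi)|\le C|\nabla u|\circ\pi$. Summing and using the bounded multiplicity of $\pi$ gives \eqref{Poincare}, which extends to all $u$ by density.

We turn to the lower bounds on $|P|$. Fix one map $\pi$ as above, and a finite cover of $\cM_0$ by closed coordinate boxes. On each box, the restrictions of $t\circ\pi$ to the coordinate subspaces, including the origin and the whole space, have finitely many critical values. Let $c$ be none of these. At a point where $t\circ\pi=c$, the function $t\circ\pi-c$ and the coordinates vanishing at that point have independent differentials, so they extend to a new system of coordinates. We can therefore carry out the construction with $t\circ\pi-c$ a multiple of $y_m$, and with $\alpha'_m=0$. Each $S\cap Q$ is then a full cross-section $Q'\times\{y_m\}$ of $Q$. Hence $|P|\ge C^{-1}\int_{Q'}y^{\alpha'}\,dy_1\cdots dy_{m-1}$, which is positive and independent of $t$.

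Finally, for an analytic sublevel family and any $c$, take $m=n$, $O=\Omega$ and $\tau=f-c$. For $t<c$ close to $c$, the preimage of $\Omega_t$ in an orthant is empty, all of $(0,1)^n$, or
\[
S=\{y\in(0,1)^n:y^\alpha>\mathrm{const}\cdot(c-t)\}.
\]
These sets are again convex in $\ell$, so \eqref{Poincare} follows as before. As $t\uparrow c$ the last set increases to $(0,1)^n$. For fixed $N$, the measure of each $P$ therefore tends to a positive limit.
\end{proof}

\end{document}
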